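\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\opt}{\mathit{opt}}
\newcommand{\lt}[1]{\mathsf{#1}}

\title{Optimal Inapproximability of Minimising Probabilistic Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle
\pagestyle{plain}

\begin{abstract}
We study how well the minimal number of states of a probabilistic automaton can be approximated.
For every $\varepsilon>0$ we prove that it is NP-hard to tell whether an $n$-state automaton over two letters can be reduced to $n^{\varepsilon}$ states or is already minimal.
This rules out the approximation factor $n^{1-\varepsilon}$, whereas the factor $n$ is trivial.
The hardness extends to lossy minimisation with any fixed error below $1/2$.
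For automata over one letter we prove NP-hardness of approximation within $n^{\delta}$ for some $\delta>0$.
The same holds for minimal positive realisation of scalar linear systems.
\end{abstract}

\section{Introduction}

Probabilistic automata (PAs) go back to Rabin~\cite{Rabin}, and the reduction of their state spaces is a central topic of Paz's book~\cite{Paz}.
A PA assigns an acceptance probability to every word.
Two PAs are equivalent if they assign the same probabilities, and this can be tested in polynomial time~\cite{Tzeng}.
If arbitrary real weights are permitted, one can even compute a smallest equivalent automaton in polynomial time~\cite{Schutz}.

The problem becomes hard when the result must again be a PA.
Kiefer and Wachter~\cite{KW} proved that deciding whether a PA has an equivalent with $k$ states is NP-hard, and that it lies in $\exists\R$, the class of problems reducible to the existential theory of the reals.
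Later work clarified the algebraic side of minimisation.
Chistikov et al.~\cite{CKMSW1,CKMSW2} related minimisation of labelled Markov chains to nonnegative matrix factorisation and showed that irrational probabilities can be necessary.
Shitov~\cite{Shitov} proved that nonnegative matrix factorisation is $\exists\R$-complete.
Recently Liu~\cite{Liu} proved $\exists\R$-completeness of minimal positive realisation, even for scalar systems, that is, for one-letter automata with nonnegative weights.
Zhao~\cite{Zhao} proved $\exists\R$-completeness of fitting a PA to a finite partial specification.

These hardness results concern the exact optimum: they separate $k$ states from $k+1$.
They leave room for an efficient algorithm that comes within a factor of two of the optimum.
To our knowledge no constant factor has been excluded for PA minimisation.
For nondeterministic automata strong inapproximability is known~\cite{GS}, but it rests on the hardness of universality, and the corresponding equivalence question for PAs is easy.

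In Section~\ref{sec-binary} we settle the approximability of PA minimisation over two letters.
We show that it is NP-hard to distinguish $n$-state PAs that have an equivalent with $n^\varepsilon$ states from PAs that are minimal.
So, unless $\mathrm{P}=\mathrm{NP}$, no efficient algorithm can guarantee to save a single state, even on inputs where almost all states can be saved.
Our minimal instances still need $n^{1-\varepsilon}$ states if every acceptance probability may change by $\frac12-\varepsilon$.
Both thresholds are optimal: returning the input achieves the factor $n$, and one state suffices for error $\frac12$.
Under the exponential time hypothesis, the best factor achievable in polynomial time is $n/(\log n)^{\Theta(1)}$.

The proof adapts an idea of Atserias and M\"uller~\cite{AM} from proof complexity: a satisfying assignment makes it easy to locate a mistake in any alleged refutation of a formula.
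Our PA reads alleged refutations and checks them at random.
If the formula is unsatisfiable, some word passes the checks with certainty and leads to a large, incompressible part of the PA.
If the formula is satisfiable, a small automaton can locate the mistakes.
It uses the probability that these would have cost to simulate the large part by guessing.

In Section~\ref{sec-unary} we turn to one letter and prove NP-hardness of approximation within a fixed power of~$n$.
This also applies to the realisation problem of~\cite{Liu}.
The reduction passes through the problem of satisfying a monotone circuit with few true inputs.
For that problem Dinur and Safra~\cite{DS} proved an almost polynomial gap, and Umans~\cite{Umans} proved a polynomial gap for a variant.
We need a polynomial gap for circuits without negations.
We prove it directly, using hashing in a way related to work of Marx~\cite{Marx}.
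None of our proofs uses the PCP theorem.

\section{Preliminaries}

We use the definitions of~\cite{KW}.
Write $\N=\{0,1,\ldots\}$ and $\N_n=\{1,\ldots,n\}$, and let $e(i)$ be the $i$th unit row vector.
A vector is \emph{stochastic} if it is nonnegative and its entries sum to at most~$1$.
A matrix is stochastic if each of its rows is.

A \emph{weighted automaton (WA)} $\A=(n,\Sigma,M,\alpha,\eta)$ has $n$ states, a matrix $M(a)\in\R^{n\times n}$ for each letter $a\in\Sigma$, a row vector $\alpha\in\R^n$ and a column vector $\eta\in\R^n$.
Put $M(a_1\cdots a_k)=M(a_1)\cdots M(a_k)$.
The \emph{language} of $\A$ is $L_\A(w)=\alpha M(w)\eta$, and the language of a state $q$ is $w\mapsto e(q)M(w)\eta$.
WAs are \emph{equivalent} if their languages are equal.
For WAs with $n_1$ and $n_2$ states it suffices to compare words of length less than $n_1+n_2$~\cite{Schutz,Tzeng}.

A \emph{PA} is a WA in which $\alpha$ and all $M(a)$ are stochastic and $\eta\in[0,1]^n$.
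Missing probability means rejection.
In a WA with nonnegative entries, a state is \emph{useful} if it lies on a path of positive weight from the support of $\alpha$ to the support of~$\eta$.
All other states can be deleted.

For a PA $\A$ let $\opt(\A)$ be the least number of states of an equivalent PA.
We call $\A$ \emph{minimal} if it has $\opt(\A)$ states.
A PA $\B$ is \emph{$\theta$-close} to $\A$ if $|L_\A(w)-L_\B(w)|\le\theta$ for all words~$w$.
Input PAs have rational entries written in binary; the automata they are compared with may have real entries.
An algorithm \emph{approximates $\opt$ within} $\rho(n)$ if, given an $n$-state PA~$\A$, it outputs a number between $\opt(\A)$ and $\rho(n)\opt(\A)$.

\section{PA Minimisation over Two Letters}\label{sec-binary}

In Section~\ref{sub-hard} we prove our main theorem.
In Section~\ref{sub-upper} we give a nearly matching algorithm.

\subsection{Hardness of Approximation}\label{sub-hard}

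\begin{theorem}\label{thm-main}
Fix a rational $\varepsilon\in(0,\frac12)$.
Given a 3CNF formula $\varphi$, one can compute in polynomial time a PA $\A$ over two letters such that, with $n$ its number of states:
\begin{enumerate}
\item If $\varphi$ is satisfiable, then $\opt(\A)\le n^\varepsilon$.
\item If $\varphi$ is unsatisfiable, then $\A$ is minimal, and every PA that is $(\frac12-\varepsilon)$-close to $\A$ has at least $n^{1-\varepsilon}$ states.
\end{enumerate}
\end{theorem}
As $\varepsilon$ is arbitrary, it is NP-hard to approximate $\opt$ within $n^{1-\varepsilon}$, or within any fixed polynomial of $\opt$ itself.
In the rest of this subsection, implicit constants may depend on~$\varepsilon$.

\subsubsection{Checking Refutations.}
Let $\varphi$ have variables $x_1,\ldots,x_v$, with $v\ge2$.
A refutation will count through all assignments in binary, with $x_1$ as the least significant bit, and name a falsified clause for each.
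We use letters $(c,k)$, where $c$ is a clause and $k\in\N_{v+1}$.
Such a letter claims that the current assignment falsifies $c$ and has its lowest zero at position~$k$.
The value $k=v+1$ claims that there is no zero.
A \emph{block} is a word of such letters in which the last letter, and no other, has $k=v+1$.

Following the technique of Kozen~\cite{Kozen}, we check each position separately.
For $i\in\N_v$, \emph{test~$i$} holds a bit $\beta$, initially~$0$.
On reading $(c,k)$ it rejects if
\begin{itemize}
\item setting $x_i=\beta$ makes a literal of $c$ true, or
\item $i<k$ and $\beta=0$, or
\item $i=k$ and $\beta=1$.
\end{itemize}
Otherwise it flips $\beta$ if $i\le k$, and keeps $\beta$ if $i>k$.
A block \emph{passes} the test if the test never rejects while reading it.

\begin{proposition}\label{prop-judge}
If $\varphi$ is unsatisfiable, some block passes all $v$ tests.
If $\varphi$ is satisfiable, there is a deterministic automaton with $2v+1$ states, the \emph{judge}, whose state after reading any block names a test that rejects this block.
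\end{proposition}
The proof is in Appendix~\ref{app-judge}.
The judge depends on a satisfying assignment and is not part of the automaton we construct.

\subsubsection{The Automaton.}
We first work over a large alphabet.
Let $D\ge1$ be a parameter.
By Alon et al.~\cite{AGHP}, one can compute in time polynomial in $D$ a list $y_1,\ldots,y_R\in\F_2^D$, with $R=O(D^2)$, such that
\begin{equation}\label{eq-bias}
 \Bigl|\frac1R\sum_{j=1}^R(-1)^{t\cdot y_j}\Bigr|\le\varepsilon^2
 \qquad\text{for all } t\in\F_2^D\setminus\{0\}.
\end{equation}
Put $T:=3Rv$, so that
\begin{equation}\label{eq-rounds}
 3R\,(1-1/v)^T\le 3R\exp(-3R)\le1 .
\end{equation}

The PA $\A_{\varphi,D}$ has an initial state $\lt{s}$, a final state $\lt{f}$, the \emph{checking states} $Q:=\N_T\times\N_v\times\{0,1\}$, and the \emph{memory states} $\F_2^D$.
We take $\alpha=e(\lt{s})$, and $\eta$ is $1$ at $\lt{f}$ and $0$ elsewhere.
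For $r\le T$, to \emph{start round $r$} means to move to $(r,i,0)$ for a uniformly random $i\in\N_v$.
To start round $T+1$ means to move to the memory state~$0$.
The following list contains all letters and all transitions.
\begin{itemize}
\item In $\lt{s}$, the letter $\lt{go}$ starts round~$1$.
\item In $(r,i,\beta)$, a letter $(c,k)$ is given to test $i$ holding $\beta$.
If the test rejects, there is no transition.
Otherwise the PA updates $\beta$ if $k\le v$, and starts round $r+1$ if $k=v+1$.
\item For $l\in\N_D$, the letter $\lt{flip}_l$ leads from each memory state $t$ to $t+e(l)$.
\item For $j\in\N_R$, the letter $\lt{ask}_j$ leads from each memory state $t$ with $t\cdot y_j=0$ to~$\lt{f}$.
\item For $q\in Q$, the letter $\lt{in}_q$ leads from $\lt{s}$ to $q$ with probability $1/(3R)$, and the letter $\lt{out}_q$ leads from $q$ to $\lt{f}$ with probability $1/3$.
\end{itemize}
The letters $\lt{in}_q$ and $\lt{out}_q$ serve only to make every checking state indispensable.

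\begin{proposition}\label{prop-gap}
Let $m$ bound the numbers of variables and clauses of $\varphi$.
The PA $\A_{\varphi,D}$ has $2^D+O(D^2m^2)$ states and $O(D^2m^2)$ letters.
Moreover:
\begin{enumerate}
\item If $\varphi$ is satisfiable, then $\opt(\A_{\varphi,D})=O(D^2m^4)$.
\item If $\varphi$ is unsatisfiable, then $\A_{\varphi,D}$ is minimal, and every PA that is $(\frac12-\varepsilon)$-close to it has at least $3\varepsilon^22^D-1$ states.
\end{enumerate}
\end{proposition}
We prove this in Appendix~\ref{app-gap}.

\subsubsection{Reducing the Alphabet.}
We need an encoding that preserves minimality.
Let $\A$ be a PA over letters $\gamma_0,\ldots,\gamma_{G-1}$.
Define a PA $\A^\flat$ over $\{a,b\}$ whose states are pairs of a state of $\A$ and a \emph{pointer} $j\in\Z/G\Z$.
The letter $b$ increments the pointer.
The letter $a$ applies $\gamma_j$ to the first component and keeps the pointer.
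The initial and final vectors are those of $\A$ at pointer $0$, and zero at all other pointers.

\begin{proposition}\label{prop-alphabet}
We have $\opt(\A^\flat)=G\cdot\opt(\A)$.
If some $k$-state PA is $\theta$-close to $\A^\flat$, then some $k$-state PA is $\theta$-close to~$\A$.
\end{proposition}
The proof is in Appendix~\ref{app-alphabet}.

\begin{proof}[of Theorem~\ref{thm-main}]
Take $m$ as in Proposition~\ref{prop-gap}, and larger than a suitable constant.
Put $D:=\lceil(7/\varepsilon)\log_2m\rceil$ and $\A:=(\A_{\varphi,D})^\flat$.
This PA can be computed in polynomial time.
We have $n\ge2^D$, so $n^\varepsilon\ge m^7$.

If $\varphi$ is satisfiable, Propositions \ref{prop-gap} and~\ref{prop-alphabet} give $\opt(\A)=O(D^4m^6)$, which is at most $m^7$ for large~$m$.
If $\varphi$ is unsatisfiable, they show that $\A$ is minimal and that every $(\frac12-\varepsilon)$-close PA has at least $3\varepsilon^22^D-1$ states.
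This exceeds $n^{1-\varepsilon}$ for large $m$, because $n^{1-\varepsilon}\le n/m^7=O(2^DD^2/m^5)$.
\qed
\end{proof}

\subsection{A Nearly Matching Upper Bound}\label{sub-upper}

The exponential time hypothesis (ETH)~\cite{IP} implies that 3SAT with $v$ variables cannot be decided in time $2^{o(v)}$.

\begin{theorem}\label{thm-eth}
Over two letters, $\opt$ can be approximated within $n/(\log_2 n)^{1/3}$ in polynomial time.
There is a constant $c$ such that, under ETH, it cannot be approximated within $n/(\log_2 n)^c$ in polynomial time.
\end{theorem}
The algorithm tests all very small sizes by solving polynomial systems.
The lower bound uses our construction with $D=\lceil\sqrt v\,\rceil$.
See Appendix~\ref{app-eth}.

\section{PA Minimisation over One Letter}\label{sec-unary}

We view a language over $\{a\}$ as the function $f(t)=L(a^t)$ on~$\N$.
It \emph{has period} $\ell\ge1$ if $f(t+\ell)=f(t)$ for all $t\in\N$; we do not require $\ell$ to be least.

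\subsection{Hardness of Approximation}

\begin{theorem}\label{thm-unary}
There is $\delta>0$ with the following property.
Given a 3CNF formula $\varphi$, one can compute in polynomial time a number $k$ and a one-letter PA $\A$ with a periodic language such that, with $n$ its number of states:
\begin{enumerate}
\item If $\varphi$ is satisfiable, then $\opt(\A)\le k$.
\item If $\varphi$ is unsatisfiable, then every equivalent WA with nonnegative entries has more than $n^\delta k$ states.
\end{enumerate}
\end{theorem}
A one-letter WA with nonnegative entries is the same thing as a positive realisation of a scalar discrete-time linear system.
So the least order of such a realisation is NP-hard to approximate within $n^\delta$, even when one of order $n$ is given.

A \emph{monotone circuit} consists of inputs and of AND and OR gates of fan-in two, without constants.
We identify an input assignment with its set $Z$ of true inputs.
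For a monotone circuit $\Psi$ let $w(\Psi)\ge1$ be the least size of a set that it accepts.

\begin{proposition}\label{prop-circuit}
Given a 3CNF formula $\varphi$ and $r\ge1$ in unary, one can compute in polynomial time a monotone circuit $\Psi$ and a number $W\ge1$ such that $w(\Psi)\le W$ if $\varphi$ is satisfiable, and $w(\Psi)\ge rW$ otherwise.
\end{proposition}
The inputs of $\Psi$ list hash values of prefixes of assignments.
If few inputs are true, few prefixes are consistent with them, and the circuit recovers these prefixes in a hash table.
The proof is in Appendix~\ref{app-circuit}.

\begin{proposition}\label{prop-cycles}
Given a monotone circuit $\Psi$, one can compute in polynomial time a number $K\ge1$ and a one-letter PA $\A$ with a periodic language such that $\opt(\A)\le21K\,w(\Psi)$, and every equivalent WA with nonnegative entries has at least $K\,w(\Psi)$ states.
\end{proposition}
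As in Stockmeyer and Meyer~\cite{SM}, we encode Boolean variables by residues of the word length modulo primes.
Making an input of $\Psi$ true corresponds to paying for one long cycle.
The proof is in Appendix~\ref{app-cycles}.

\begin{proof}[of Theorem~\ref{thm-unary}]
Let $m\ge2$ be the length of $\varphi$.
Apply Proposition~\ref{prop-circuit} with $r:=22m$, then Proposition~\ref{prop-cycles}, and put $k:=21KW$.
This gives part~1.
In part~2 the number of states is at least $22mKW>mk$.
As the construction takes polynomial time, $n\le m^{1/\delta}$ holds for an absolute constant $\delta>0$.
\qed
\end{proof}

\subsection{An Upper Bound for Periodic Languages}

Unless $\mathrm{P}=\mathrm{NP}$, periodic instances cannot give the gap of Theorem~\ref{thm-main}:

\begin{proposition}\label{prop-sqrt}
For one-letter PAs with a periodic language, $\opt$ can be approximated within $\sqrt n$ in polynomial time.
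\end{proposition}
The algorithm uses linear programming; see Appendix~\ref{app-sqrt}.

\section{Conclusions and Open Questions}

Over two letters, PA minimisation is NP-hard to approximate within $n^{1-\varepsilon}$, and tolerating a fixed error below $\frac12$ does not help.
Over one letter it is NP-hard to approximate within some fixed power of~$n$.

Two questions remain.
First, our gaps are NP-hard, whereas the exact problems in~\cite{Liu,Shitov} are $\exists\R$-hard.
We do not know whether the gap problem of Theorem~\ref{thm-main} is $\exists\R$-hard.
Second, we have not determined the best exponent over one letter.
For periodic languages it lies in $(0,\frac12]$ unless $\mathrm{P}=\mathrm{NP}$.
For general one-letter PAs we do not know whether any exponent below $1$ can be achieved.

\appendix

\section{Proofs of Section~\ref{sec-binary}}

\subsection{Proof of Proposition~\ref{prop-judge}}\label{app-judge}

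Let $\varphi$ be unsatisfiable.
For each assignment in counting order, write the letter $(c,k)$, where $c$ is a falsified clause and $k$ is the position of the lowest zero, or $v+1$ for the last assignment.
This is a block.
Test $i$ always holds bit $i$ of the current assignment and never rejects.

Now let $\sigma\in\{0,1\}^v$ satisfy $\varphi$.
While a block is read, define $\xi\in\{0,1\}^v$ as follows.
Initially $\xi=0$.
A letter $(c,k)$ sets the bits below position $k$ to $0$ and, if $k\le v$, sets bit $k$ to~$1$.
As long as test $i$ has not rejected, it holds~$\xi_i$.
The judge has the following states, for $j\in\N_v$, and maintains the stated invariants:
\begin{center}
\begin{tabular}{l@{\qquad}l}
$\lt{equal}$ & $\xi=\sigma$;\\
$\lt{below}(j)$ & $\xi_j=0$, $\sigma_j=1$, and $\xi_i=\sigma_i$ for all $i>j$;\\
$\lt{blame}(j)$ & test $j$ has rejected.
\end{tabular}
\end{center}
For $j\in\N_{v+1}$ let $\mathit{next}(j):=\lt{below}(j')$, where $j'<j$ is the largest index with $\sigma_{j'}=1$.
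If there is no such index, let $\mathit{next}(j):=\lt{equal}$.
The invariant of $\mathit{next}(j)$ holds whenever $\xi$ is zero below position $j$ and agrees with $\sigma$ from position $j$ upwards.

The judge starts in $\mathit{next}(v+1)$ and treats a letter $(c,k)$ as follows.
\begin{itemize}
\item From $\lt{equal}$ it moves to $\lt{blame}(j)$ for some $j$ such that $x_j=\sigma_j$ makes a literal of $c$ true.
Test $j$ rejects now if it has not done so before.
\item From $\lt{below}(j)$ it stays if $k<j$, moves to $\mathit{next}(j)$ if $k=j$, and moves to $\lt{blame}(j)$ if $k>j$.
In the last case test $j$ has either rejected before, or holds $0$ and rejects now.
\item It never leaves $\lt{blame}(j)$.
\end{itemize}
Each move preserves the invariants.
After a letter with $k=v+1$ the judge is in a state $\lt{blame}(j)$.
\qed

\subsection{Proof of Proposition~\ref{prop-gap}}\label{app-gap}

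Write $\A=\A_{\varphi,D}$.
The numbers of states and letters follow from $|Q|=6Rv^2$ and $R=O(D^2)$.
Let $h_t$ denote the language of the memory state~$t$.

\subsubsection{The Satisfiable Case.}
The \emph{small memory} has states $(j,\beta)\in\N_R\times\F_2$.
It is entered at $(j,0)$ for a uniformly random~$j$.
The letter $\lt{flip}_l$ leads from $(j,\beta)$ to $(j,\beta+y_j[l])$, and $\lt{ask}_j$ leads from $(j,0)$ to~$\lt{f}$.
There are no other transitions.
So the small memory guesses the question and tracks only its answer.
Its language is $h_0/R$.

Write $L_\A=L_1+L_2+L_3$, where the three terms are the restrictions of $L_\A$ to
\begin{enumerate}
\item words that end with an $\lt{out}$ letter;
\item words that begin with an $\lt{in}$ letter and end with an $\lt{ask}$ letter;
\item words that begin with $\lt{go}$ and end with an $\lt{ask}$ letter.
\end{enumerate}
All other words have probability zero.
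We give PAs with $O(Rv^4)$ states for $3L_1$, $3L_2$ and $3L_3$.
Their disjoint union, with the initial vectors divided by~$3$, is equivalent to $\A$, which proves part~1.

For $3L_1$, delete the memory states of $\A$ and raise the probability of the $\lt{out}$ transitions to~$1$.

For $3L_2$, delete the $\lt{go}$ and $\lt{out}$ transitions of $\A$, raise the probability of the $\lt{in}$ transitions to $1$, and replace the memory by the small memory.
This multiplies $L_2$ by $3R\cdot(1/R)=3$.

For $3L_3$, let $p(u)$ be the fraction of tests that a block $u$ passes.
For blocks $u_1,\ldots,u_T$ and any word $z$ we have
\[
 L_3(\lt{go}\;u_1\cdots u_T\,z)=p(u_1)\cdots p(u_T)\,h_0(z),
\]
and $L_3$ vanishes on words not of this form.
Delete the $\lt{in}$ and $\lt{out}$ transitions of $\A$ and replace each round by the following procedure.
Choose an ordered pair $(i,i')$ of distinct tests uniformly at random.
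Run both tests and the judge on the block, recording for each of the two tests whether it has rejected.
At the end of the block the judge names a test~$j$.
Consult test $i$ if $i\ne j$, and test $i'$ otherwise.
Start the next round if and only if the consulted test has not rejected.
One such round needs at most $9v^2(2v+1)$ states.

For a fixed block $u$ the index $j$ is fixed, and each test other than $j$ is consulted with probability
\[
 \frac1v+\frac1{v(v-1)}=\frac1{v-1}.
\]
Test $j$ rejects $u$, so the next round is started with probability exactly $p(u)\,v/(v-1)$.
After round $T$, enter the small memory.
The resulting PA has language $L_3/(R(1-1/v)^T)$.
Finally, multiply the probabilities of the $\lt{go}$ transitions by $3R(1-1/v)^T$, which is at most $1$ by~\eqref{eq-rounds}.
We obtain a PA for $3L_3$ with $O(Tv^3+R)=O(Rv^4)$ states.

\subsubsection{The Unsatisfiable Case: Minimality.}
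Let $u$ be a block that passes all tests.
For $t\in\F_2^D$ let $z_t$ be the word $\lt{go}\,u^T$ followed by the letters $\lt{flip}_l$ with $t[l]=1$.
It leads $\A$ to the memory state $t$ with probability~$1$.

Let $\B$ be a PA equivalent to $\A$, and write $g_b$ for the language of its state~$b$.
Let $\mu_t$ be the stochastic vector that $\B$ reaches on~$z_t$.
Then
\[
 \sum_b\mu_t[b]\,g_b=h_t .
\]
The function $h_t$ takes only the values $0$ and $1$.
It is not identically zero, since one can flip back to $0$ and then ask any question.
So there is a state $b$ with $\mu_t[b]>0$.
If $h_t(w)=0$, then $g_b(w)=0$ by nonnegativity.
If $h_t(w)=1$, then $g_b(w)=1$, because $\mu_t$ is stochastic and all state languages are bounded by~$1$.
Hence $g_b=h_t$.
(Extreme values are used to force states in the same way in~\cite{KW,Zhao}.)
By~\eqref{eq-bias}, for $t\ne t'$ the languages $h_t$ and $h_{t'}$ differ on some letter $\lt{ask}_j$.
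So $\B$ has $2^D$ distinct states whose languages are the~$h_t$.

Fix $q_0\in Q$.
For each $q\in Q\cup\{\lt{s},\lt{f}\}$ define words $u_q$ and $w_q$ as follows.
For $q\in Q$ let $u_q=\lt{in}_q$ and $w_q=\lt{out}_q$.
Let $u_{\lt{s}}$ and $w_{\lt{f}}$ be empty, and let $w_{\lt{s}}=u_{\lt{f}}=\lt{in}_{q_0}\lt{out}_{q_0}$.
In $\A$, the state $q$ is the only one reached by $u_q$ with positive probability, and the only one that accepts $w_q$ with positive probability.
Thus $L_\A(u_qw_{q'})>0$ if and only if $q=q'$.

Consequently $\B$ has a state $b_q$, reached by $u_q$ with positive probability, whose language is positive on $w_q$ and zero on $w_{q'}$ for all $q'\ne q$.
These states are pairwise distinct.
They also differ from the $2^D$ states found above, since each $h_t$ vanishes on all the words~$w_q$.
So $\B$ has at least $2^D+|Q|+2$ states, and $\A$ is minimal.

\subsubsection{The Unsatisfiable Case: Lossy Minimisation.}
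We use the standard argument behind the Johnson bound for codes.
Let $\B$ have $k$ states and be $(\frac12-\varepsilon)$-close to~$\A$.
Add a rejecting sink, so that the vectors $\mu_t$, defined as above, sum to exactly~$1$.
Equip $\R^R$ with the inner product $\langle x,x'\rangle=\frac1R\sum_jx[j]x'[j]$ and its norm.
Put
\[
 \chi_t[j]:=(-1)^{t\cdot y_j},\qquad \psi_b[j]:=2g_b(\lt{ask}_j)-1 .
\]
Then $\|\psi_b\|\le1=\|\chi_t\|$, and $\langle\chi_t,\chi_{t'}\rangle\le\varepsilon^2$ for $t\ne t'$ by~\eqref{eq-bias}.
Since $2L_\A(z_t\,\lt{ask}_j)-1=\chi_t[j]$, closeness gives
\[
 \chi_t[j]\sum_b\mu_t[b]\,\psi_b[j]\ge2\varepsilon\qquad\text{for all $t$ and $j$.}
\]
Averaging over $j$, we find for every $t$ a state $b$ with $\langle\psi_b,\chi_t\rangle\ge2\varepsilon$.
If one state $b$ serves all $t$ in a set $S$, then by the Cauchy--Schwarz inequality
\[
 4\varepsilon^2|S|^2\le\Bigl\|\sum_{t\in S}\chi_t\Bigr\|^2\le|S|+\varepsilon^2|S|^2 .
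\]
So $|S|\le1/(3\varepsilon^2)$, and therefore $k+1\ge3\varepsilon^22^D$.
\qed

\subsection{Proof of Proposition~\ref{prop-alphabet}}\label{app-alphabet}

Decode $w\in\{a,b\}^*$ by replacing each $a$ with $\gamma_j$, where $j$ is the number of preceding letters $b$ modulo $G$, and then deleting all letters~$b$.
If the number of letters $b$ in $w$ is divisible by $G$, then $L_{\A^\flat}(w)$ is the value of $L_\A$ on the decoded word.
Otherwise it is~$0$.
So $L_{\A^\flat}$ depends only on $L_\A$, and $\opt(\A^\flat)\le G\cdot\opt(\A)$.

For $0\le j<G$ define a morphism $\kappa_j$ by $\kappa_j(\gamma_i):=b^ra\,b^{G-r}$, where $r=(i-j)\bmod G$.
Then
\begin{equation}\label{eq-code}
 L_{\A^\flat}\bigl(b^j\,\kappa_j(w)\,b^{G-j}\bigr)=L_\A(w)\qquad\text{for all words $w$.}
\end{equation}
Given a PA $\B=(k,\{a,b\},M,\alpha,\eta)$, let $\B_j$ be the $k$-state PA with initial vector $\alpha M(b^j)$, matrices $M(\kappa_j(\gamma_i))$ and final vector $M(b^{G-j})\eta$.
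By~\eqref{eq-code}, if $\B$ is $\theta$-close to $\A^\flat$, then $\B_j$ is $\theta$-close to~$\A$.
This proves the second statement.

Now let $\B$ be minimal and equivalent to $\A^\flat$, so that all its states are useful.
Two words that reach the same state have a common continuation that is accepted with positive probability.
Hence they contain the same number of letters $b$ modulo~$G$.
This number partitions the states into sets $S_0,\ldots,S_{G-1}$.
The PA $\B_j$ is equivalent to $\A$, and all its reachable states lie in~$S_j$.
So $|S_j|\ge\opt(\A)$ for every~$j$.
\qed

\subsection{Proof of Theorem~\ref{thm-eth}}\label{app-eth}

By Renegar~\cite{Renegar}, real solvability of $s$ polynomial equations and inequalities of degree at most $d$ in $N$ variables can be decided in time $(sd)^{O(N)}$ times a polynomial in the bit length of the coefficients.

To decide whether $\opt(\A)\le k$, first compute a minimal equivalent WA.
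If it has more than $k$ states, the answer is no.
Otherwise a $k$-state PA $\B$ is equivalent to $\A$ if and only if
\[
 \sum_{|w|<2k}\bigl(L_\A(w)-L_\B(w)\bigr)^2=0 .
\]
This is one equation of degree $O(k)$ in the $O(k^2)$ entries of~$\B$.
Being a PA adds $O(k^2)$ linear inequalities.
So the test takes time $2^{O(k^2\log k)}$ times a polynomial in the input length.
Run it for all $k\le(\log_2n)^{1/3}$, which takes polynomial time.
Output the least successful $k$, or $n$ if there is none.
In the latter case $\opt(\A)>(\log_2n)^{1/3}$, so the claimed factor is achieved.

For the lower bound let $\varphi$ have $v$ variables and, without loss of generality, $O(v^3)$ clauses.
Take $\varepsilon=\frac14$, $D=\lceil\sqrt v\,\rceil$ and $\A=(\A_{\varphi,D})^\flat$.
This PA has $n=2^{\Theta(\sqrt v)}$ states and can be computed in time $2^{O(\sqrt v)}$.
By Propositions \ref{prop-gap} and~\ref{prop-alphabet}, $\opt(\A)=n$ if $\varphi$ is unsatisfiable.
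Otherwise $\opt(\A)\le v^{O(1)}<(\log_2n)^c$ for a suitable constant~$c$ and all large~$v$.
A polynomial-time approximation within $n/(\log_2n)^c$ would therefore decide 3SAT in time $2^{O(\sqrt v)}$.
\qed

\section{Proofs of Section~\ref{sec-unary}}

\subsection{Proof of Proposition~\ref{prop-circuit}}\label{app-circuit}

Let $\varphi$ have $v$ variables.
Put $s:=2rv$, choose a prime $p$ with $v^2s^2\le p\le2v^2s^2$, and put $W:=vp$.
For a word $x\in\{0,1\}^i$ with $i\le v$ and for $z\in\F_p$ define
\[
 H_z(x):=x_1+x_2z+\cdots+x_iz^{i-1}\in\F_p .
\]
Two distinct words of the same length collide under $H_z$ for fewer than $v$ values of~$z$.

The inputs of the circuit are the triples in $\N_v\times\F_p\times\F_p$.
Fix a set $Z$ of inputs.
View $x\in\{0,1\}^i$ as an assignment to the first $i$ variables.
Call it \emph{alive} if there is no clause all of whose literals it makes false, and
\[
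 \bigl(j,z,H_z(x_1\cdots x_j)\bigr)\in Z\qquad\text{for all $j\in\N_i$ and $z\in\F_p$.}
\]
Let $S_i$ be the set of alive words of length~$i$.
The empty word is alive, and so is every prefix of an alive word.
Call $z$ \emph{good} if $H_z$ is injective on each of $S_1,\ldots,S_v$.

\subsubsection{The Circuit.}
For the moment we allow constants.
Encode $x\in\{0,1\}^i$ as
\[
 \langle x\rangle:=(1,\,x_1,\,1-x_1,\,\ldots,\,x_i,\,1-x_i).
\]
We can build in polynomial time a circuit $\Lambda_i(X,Z)$ without negations, where $X\in\{0,1\}^{2i+1}$, with two properties.
It outputs $0$ if the first bit of $X$ is~$0$, and on $X=\langle x\rangle$ it outputs whether $x$ is alive.
Indeed, the condition on $Z$ reads
\[
 \bigwedge_{j,z}\ \bigvee_{\lambda\in\F_p}\bigl(H_z(x_1\cdots x_j)=\lambda\ \wedge\ (j,z,\lambda)\in Z\bigr),
\]
in which $Z$ occurs only positively.
The conditions that involve only $x$ have polynomial-size circuits.
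By De Morgan's laws their negations can be moved to the bits of $x$, whose complements are part of $\langle x\rangle$.
Finally take the conjunction with the first bit of~$X$.

For each $z\in\F_p$ the circuit computes vectors $X^z_{i,\lambda}\in\{0,1\}^{2i+1}$, for $0\le i\le v$ and $\lambda\in\F_p$.
Let $X^z_{0,0}:=(1)$ and $X^z_{0,\lambda}:=(0)$ for $\lambda\ne0$.
For $i\ge1$ let
\[
 X^z_{i,\lambda}:=\bigvee_{\beta\in\{0,1\}}\bigl(\Lambda_i(Y_\beta,Z)\wedge Y_\beta\bigr),
 \quad\text{where } Y_\beta:=\bigl(X^z_{i-1,\,\lambda-\beta z^{i-1}},\,\beta,\,1-\beta\bigr).
\]
The Boolean operations are applied to each coordinate, and $z^0=1$.

We claim that, for good $z$, the vector $X^z_{i,\lambda}$ equals $\langle x\rangle$ if $x\in S_i$ and $H_z(x)=\lambda$, and is zero if there is no such~$x$.
This holds for $i=0$.
Suppose it holds for $i-1$.
Then the term for $\beta$ equals $\langle x'\beta\rangle$ if there is an alive word $x'\beta$ with hash value $\lambda$, and is zero otherwise.
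As $H_z$ is injective on $S_i$, at most one of the two terms is nonzero.
This proves the claim.

Let $\Psi_z$ be the disjunction, over all $\lambda$, of the first bits of $X^z_{v,\lambda}$.
By the claim,
\begin{equation}\label{eq-good}
 \text{if $z$ is good, then $\Psi_z$ accepts $Z$ if and only if $S_v\ne\emptyset$.}
\end{equation}
Let $\Psi$ accept if all the $\Psi_z$ accept or if all $vp^2$ inputs are true.
It accepts the full set, and by~\eqref{eq-good} it rejects the empty set.
So its constants can be eliminated.

\subsubsection{Correctness.}
Let $x$ satisfy $\varphi$, and let $Z$ consist of the $W$ triples $(j,z,H_z(x_1\cdots x_j))$.
Since $p\ge v$, we have $S_i=\{x_1\cdots x_i\}$ for all~$i$.
So every $z$ is good, and $\Psi$ accepts by~\eqref{eq-good}.

Conversely, let $\Psi$ accept a set $Z$ with $|Z|<rW$.
As $rW\le vp^2$, not all inputs are true, so all the $\Psi_z$ accept.
Suppose that some $S_i$ contains $s$ distinct words.
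Fewer than $vs^2/2\le p/2$ values of $z$ cause a collision among these words.
Each other $z$ accounts for $s$ elements of~$Z$.
Thus $|Z|\ge sp/2=rW$, a contradiction.

Hence $|S_i|<s$ for all $i$, and at most $v\cdot v\cdot s^2/2<p$ values of $z$ fail to be good.
So a good $z$ exists, and $S_v\ne\emptyset$ by~\eqref{eq-good}.
Any element of $S_v$ satisfies~$\varphi$.
\qed

\subsection{Proof of Proposition~\ref{prop-cycles}}\label{app-cycles}

We begin with a consequence of Perron--Frobenius theory.

\begin{lemma}\label{lem-periodic}
Let $f$ be a periodic language over one letter.
\begin{enumerate}
\item If $f$ is the language of a $k$-state WA with nonnegative entries, then $f=\sum_jf_j$ for functions $f_j\ge0$ with periods $\ell_j$ such that $\sum_j\ell_j\le k$.
If the WA is a PA, one can also ensure $\sum_j\max f_j\le1$.
\item If $f=\sum_jf_j$ for functions $f_j\ge0$ with periods $\ell_j$, and $\sum_j\max f_j\le1$, then $f$ is the language of a PA with at most $\sum_j\ell_j$ states.
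\end{enumerate}
\end{lemma}
\begin{proof}
For part~2, take a deterministic cycle of length $\ell_j$ for each $f_j\ne0$.
Start in its state $0$ with probability $\max f_j$, and accept in its state $t$ with probability $f_j(t)/\max f_j$.

For part~1, assume that all states are useful.
As $f$ is bounded, $\sum_tf(t)x^t=O(1/(1-x))$ for $x\in[0,1)$.
So the matrix $M_C$ of each strongly connected component $C$ has spectral radius at most~$1$.
Call $C$ \emph{critical} if the radius equals~$1$.
In that case every entry of $\sum_tM_C^tx^t$ has order $1/(1-x)$ as $x\uparrow1$.
Hence no path visits two critical components, as such paths would contribute order at least $1/(1-x)^2$.
The total weight of the paths of length $t$ that avoid all critical components decays exponentially in~$t$.

Let $C$ be critical, and let $\ell_C\le|C|$ be the greatest common divisor of its cycle lengths.
By the Perron--Frobenius theorem there are nonnegative matrices $P(t)$, for $t\in\Z$, with $P(t+\ell_C)=P(t)$ and $M_C^t-P(t)\to0$ as $t\to\infty$.
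The paths that visit $C$ contribute
\[
 \sum_{i+j\le t}\lambda_i\,M_C^{t-i-j}\,\rho_j
\]
to~$f(t)$.
Here the row vector $\lambda_i$ collects the initial segments that first meet $C$ at time $i$, and the column vector $\rho_j$ collects the final segments of length $j$ that begin at the last visit to~$C$.
Both decay exponentially, since these segments meet no other critical component.
So the contribution differs by $o(1)$ from
\[
 f_C(t):=\sum_{i,j\ge0}\lambda_i\,P(t-i-j)\,\rho_j ,
\]
which is nonnegative and has period~$\ell_C$.
The function $f-\sum_Cf_C$ is periodic and tends to zero, so it is zero.

In a PA, $f_C$ is bounded by the probability of ever visiting~$C$.
For distinct critical components these events are disjoint.
\qed
\end{proof}

\subsubsection{The Language.}
Let $N$ bound the number of nodes (inputs and gates) of $\Psi$.
By the prime number theorem we may assume that $(N^3,2N^3]$ contains at least $3N$ primes.
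Put $K:=N^9$.
Give each node $g$ a prime $p_g\le N^2$, and give each input $i$ three further primes $a_i,b_i,c_i\in(N^3,2N^3]$, all these primes being distinct.

Write $[\cdot]$ for the truth value of a condition.
Define the following functions of $t\in\N$:
\[
 y_g:=[p_g\mid t],\quad \bar y_g:=1-y_g,\quad
 A_i:=[a_i\mid t],\quad B_i:=[b_i\mid t],\quad C_i:=[c_i\mid t].
\]
For a gate $g$ with operation $\circ$ and children $g',g''$, and for an input $i$, put
\[
 V_g:=\bar y_g\cdot(y_{g'}\circ y_{g''}),\qquad
 V_i:=[A_i=B_i]+[B_i=C_i]+\bar y_i\,[A_i=C_i].
\]
Let $V$ be the sum of all these functions, and let $o$ be the output node.
Define
\[
 F:=2^NV-\bar y_o,\qquad f:=F/(12N^22^N).
\]

\subsubsection{The Upper Bound.}
Let $\Psi$ accept $Z$.
Call the following numbers \emph{allowed}:
\begin{itemize}
\item $p_gp_{g'}p_{g''}$, for each gate $g$ with children $g',g''$;
\item $a_ib_i$, $b_ic_i$ and $p_ia_ic_i$, for each input $i$;
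\item $a_ib_ic_i$, for each $i\in Z$.
\end{itemize}
There are at most $4N$ of them, and their sum is at most $K+12K+8K|Z|\le21K|Z|$.
Write $h\succeq0$ if $h$ is a sum of nonnegative functions with allowed periods.
Clearly $V_g\succeq0$ for every node~$g$.

We show by induction that every node $g$ that is true under $Z$ satisfies
\begin{equation}\label{eq-height}
 (2^{d+1}-1)V-\bar y_g\succeq0,
\end{equation}
where $d$ is the height of $g$, inputs having height~$0$.
For an input $i\in Z$ we have
\[
 V_i-\bar y_i=\bigl([A_i=B_i]+[B_i=C_i]-[A_i\ne C_i]\bigr)+y_i\,[A_i\ne C_i].
\]
The first summand is nonnegative, because $A_i\ne C_i$ implies that $B_i$ equals one of them.
The two summands have periods $a_ib_ic_i$ and $p_ia_ic_i$, so~\eqref{eq-height} holds.

For an AND gate, $V_g+\bar y_{g'}+\bar y_{g''}-\bar y_g$ is nonnegative and has an allowed period.
For an OR gate the same is true of $V_g+\bar y_{g'}-\bar y_g$, where we take for $g'$ a child that is true under~$Z$.
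Adding~\eqref{eq-height} for the children that occur gives~\eqref{eq-height} for~$g$.

The output has height less than $N$, so $F\succeq0$.
Collect the terms by period.
This yields at most $4N$ nonnegative summands, each bounded by $\max F\le3N2^N$.
By Lemma~\ref{lem-periodic}.2, $f$ is the language of a PA with at most $21K|Z|$ states.
Given $Z$, the induction computes the summands in polynomial time, as tables of integers with $O(N)$ bits.

Let $\A$ be the PA obtained when $Z$ is the set of all inputs.
Since $f$ does not depend on $Z$, we have $\opt(\A)\le21K\,w(\Psi)$.

\subsubsection{The Lower Bound.}
Let $f$ be the language of a $k$-state WA with nonnegative entries.
Write $f=\sum_jf_j$ as in Lemma~\ref{lem-periodic}.1.
Let $Z$ be the set of inputs $i$ such that $a_ib_ic_i$ divides some~$\ell_j$.
A period divisible by $d\ge1$ of these products is at least $K^d\ge dK$.
So $k\ge K|Z|$, and it remains to show that $\Psi$ accepts~$Z$.

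Suppose that it does not.
We construct a linear functional $E$ with $E(f_j)\ge0$ for all $j$ and $E(F)=-1$, which is a contradiction.
It is a pseudo-expectation of the kind used for the Sherali--Adams hierarchy~\cite{SA}.

Let $\ell$ be a common multiple of all the $\ell_j$ and all the chosen primes.
By the Chinese remainder theorem, $\Z/\ell\Z$ is a product with one coordinate for each prime divisor of~$\ell$.
Let $E$ be integration against the product of the following signed measures, each of total mass~$1$.
\begin{itemize}
\item The coordinate of $p_g$ is fixed to $0$ if $g$ is true under $Z$, and to $1$ otherwise.
So $y_g$ is the value of $g$ under~$Z$.
\item For an input $i\in Z$, the coordinates of $(a_i,b_i,c_i)$ are fixed to $(0,1,0)$.
\item For an input $i\notin Z$, these three coordinates carry weight $-\frac14$ on each of $(0,0,0)$ and $(1,1,1)$, and weight $\frac14$ on each other point of $\{0,1\}^3$.
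\item All remaining coordinates are fixed to~$0$.
\end{itemize}
In the third case, the marginal on any two of the three coordinates is the uniform distribution on $\{(0,1),(1,0)\}$.

For each input $i\notin Z$, the function $f_j$ is independent of at least one of the coordinates of $a_i,b_i,c_i$, by the definition of~$Z$.
Summing out these coordinates leaves a probability measure.
Hence $E(f_j)\ge0$.

For gates we have $E(V_g)=0$, as the $y_g$ form a correct evaluation of the circuit.
For $i\in Z$ we have $A_i\ne B_i$, $B_i\ne C_i$ and $\bar y_i=0$, so $E(V_i)=0$.
For an input $i\notin Z$, each of the three terms of $V_i$ has integral zero, by the description of the marginals.
Thus $E(V)=0$.
As the output is false under $Z$, we get $E(F)=-E(\bar y_o)=-1$.
\qed

\subsection{Proof of Proposition~\ref{prop-sqrt}}\label{app-sqrt}

Let $f$ be the language of the given $n$-state PA~$\A$.
For $k=0,\ldots,n$, test whether there are numbers $\mu_1,\ldots,\mu_k$ and functions $f_1,\ldots,f_k$ such that $f_\ell$ has period $\ell$ and
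\[
 f=\sum_{\ell=1}^kf_\ell,\qquad 0\le f_\ell\le\mu_\ell,\qquad\sum_{\ell=1}^k\mu_\ell\le1 .
\]
The sum of the $f_\ell$ is the language of a WA with at most $k^2$ states.
So it suffices to impose the first equation for $t<n+k^2$, and the test is a linear program of polynomial size.

Let $k$ be the least feasible value.
Lemma~\ref{lem-periodic} gives $k\le\opt(\A)\le k^2$.
Output $\min\{n,k^2\}$.
This number is at least $\opt(\A)$ and at most $\sqrt n\,k\le\sqrt n\,\opt(\A)$.
\qed

\end{document}
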